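\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sub}[1]{\bigskip\noindent{\it #1}\par\medskip}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\def\EE{{\cal E}}\def\PP{{\cal P}}\def\RS{{\cal S}}\def\BB{{\cal B}}\def\HH{{\cal H}}
\def\bC{{\bf C}}\def\bN{\dot{\bf C}}\def\bfe{{\bf e}}\def\bX{{\bf X}}
\def\bZ{{\bf Z}}\def\bV{{\bf V}}\def\bG{{\bf G}}
\def\fa{{\sf a}}\def\fb{{\sf b}}\def\fc{{\sf c}}\def\fd{{\sf d}}
\def\te{\theta}\def\de{\delta}\def\De{\Delta}\def\La{\Lambda}\def\la{\lambda}
\def\om{\omega}\def\si{\sigma}\def\ep{\epsilon}\def\di{\partial}

\title{\bf Degenerate Vacua, Superpotentials and the Bondi Mass in Lovelock Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lovelock superpotential of Katz and Livshits contains the derivative of the field equations with respect to the curvature. It vanishes identically on a degenerate vacuum. Replacing the derivative by a difference quotient gives one formula for flat and anti-de Sitter vacua of any multiplicity $k$. At spatial infinity, under explicit fall-off conditions and with no symmetry assumed, its charges are finite, conserved and gauge invariant, and they integrate the Regge-Teitelboim equation. At null infinity it gives a Bondi mass-loss formula for degenerate vacua. The field equations force the $k$-th elementary symmetric function of the news tensor to vanish, and the flux of energy is the $(k+1)$-th. In dimension $2k+2$, $k\ge2$, we find exact radiating vacuum solutions with toroidal cuts and $2k-2$ arbitrary functions; both loss and gain of mass occur. We also construct radiating asymptotic solutions with spherical cuts in six dimensions.

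\medskip\noindent Keywords: Lovelock gravity, degenerate vacua, superpotentials, Bondi mass.
\end{abstract}

\section{Introduction}

\sub{(i) Charges in Lovelock gravity}

Regge and Teitelboim \cite{RT} fix the surface term of a Hamiltonian by requiring that its variation cancel the boundary variation of the constraints. Silva \cite{Si} and Julia and Silva \cite{JS} made this rule covariant. Katz and Livshits \cite{KL} applied it to Lovelock gravity \cite{Lo} in $N$ dimensions. They integrated the resulting equation by giving its coefficients their background values. Their superpotential, equation (5.7) of \cite{KL}, is the difference of two connections times the derivative of the field equations with respect to the curvature. They checked that it gives the Bondi mass loss in five dimensional Einstein gravity.

\sub{(ii) Degenerate vacua}

The curvature $\la$ of a maximally symmetric vacuum is a root of a polynomial. Let $k$ be its multiplicity. If $k\ge2$ the vacuum is called degenerate. The derivative just mentioned is then zero, and all black holes are assigned zero mass. This happens for flat space in pure Lovelock gravity of order $k$, and for anti-de Sitter space in the Born-Infeld and Chern-Simons theories. Other charges linear in the perturbation \cite{KRT,Pe} share the difficulty.

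Nonlinear charges are known at spatial infinity. Arenas-Henriquez, Mann, Miskovic and Olea \cite{AMMO} obtained a formula of degree $k$ in the Weyl tensor from the fall-off of static anti-de Sitter black holes, the Chern-Simons case excepted. The work closest to ours is that of Ge, Wang and Wu \cite{GWW1,GWW2}, who defined an invariant mass of degree $k$ for asymptotically flat or hyperbolic Riemannian manifolds; Herzlich \cite{He} added a centre of mass. Their integrand is a linear factor times $k-1$ curvatures. Ours has the same structure, and our fall-off conditions for the mass at spatial infinity are theirs. On the Hamiltonian side, Kastikainen \cite{Ka} derived the Regge-Teitelboim equation of pure Lovelock gravity. He integrated it in spherical symmetry and concluded that it is not integrable in general on a flat vacuum.

At null infinity the mass loss is known in Einstein's theory in all dimensions \cite{Bo,HI,TTS,TKS}. Gauss-Bonnet couplings have been studied in four dimensional scalar-tensor theories, where they leave it unchanged \cite{LM,MRT}. We know of no Bondi mass or mass-loss formula for a degenerate vacuum.

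\sub{(iii) The superpotential and the loss of mass}

Write the field equations as $\EE=0$, and let $F$ be the curvature minus its vacuum value. In the algebra of Section 2, $\EE$ is a polynomial divisible by $F$. Our superpotential is
\begin{equation}
U_\xi=\av{(\xi\De+\La\phi)\,\frac{\EE}{F}} .
\label{main}
\end{equation}
Here $\xi$ is a Killing vector of the vacuum, $\La$ is its derivative, and $\phi$ and $\De$ are the deviations of the frame and of the connection from the vacuum. For $k=1$ the quotient tends to the derivative used in \cite{KL}.

Section 3 gives an exact identity for $dU_\xi$. In Section 4 we deduce that $U_\xi$ integrates the Regge-Teitelboim equation at spatial infinity for every $k$, so the obstruction reported in \cite{Ka} is only apparent.

The main result is in Section 5. Let $N\ge2k+2$, and let the metric of the cuts of the outgoing null cones be $r^2(q_{AB}+2C_{AB}r^{-s}+\cdots)$ with $s=(N-k-1)/(k+1)$. Denote by $\si_j(\dot C)$ the $j$-th elementary symmetric function of the eigenvalues of the news tensor $\dot C=\di_uC$. Then
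\begin{equation}
\si_k(\dot C)=0,\qquad
\frac{dM}{du}=c_k\,\frac{(2N-3k-3)\,(N-k-3)!}{(N-2k-1)!}\oint\si_{k+1}(\dot C)\,dS ,
\label{intro}
\end{equation}
where $c_k$ is the lowest nonzero coupling constant. For $k=1$ this says that the news is traceless and that its square is the rate of loss of mass. Section 6 and Appendix A give solutions with $k\ge2$ and nonzero flux.

\sub{(iv) Comment}

The connection is torsion-free and the vacuum is flat or anti-de Sitter. As usual in this subject, fall-off conditions are hypotheses. We do not derive them from an initial value problem.

\section{Lagrangian variations and the equation for the charges}

\sub{(i) Notation}

The signature is $(-+\cdots+)$, $N\ge4$ and $n=N-2$. Let $\te^a$ be a Lorentz coframe, $\om^{ab}$ a Lorentz connection, $D$ its exterior derivative and $R^{ab}$ its curvature. We contract all Lorentz indices with basis vectors $v_a$, which anticommute with each other and commute with differential forms:
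\begin{equation}
\te=\te^av_a,\qquad R=\tfrac12R^{ab}v_av_b .
\end{equation}
Wedge signs are omitted. Exchanging a $p$-form of degree $j$ in the $v$'s with a $p'$-form of degree $j'$ gives the sign $(-1)^{pp'+jj'}$. Thus $\te$ and $R$ commute. The bracket $\av{X}$ is the coefficient of $v_0v_1\cdots v_{N-1}$ in $X$, and $d\av X=\av{DX}$.

A dot denotes the action of a bivector on each Lorentz index, as in $(\De\cdot\te)^a=\De^a{}_b\te^b$. We also need the operator $\BB=\te_a\,\di/\di v_a$, which obeys Leibniz's rule with the sign $(-1)^{p+j}$. In the absence of torsion the Bianchi identities give
\begin{equation}
D\te=DR=0,\qquad \BB\te=\BB R=0 .
\label{bianchi}
\end{equation}
Hence $D$ and $\BB$ annihilate every polynomial in $\te$ and $R$.

\sub{(ii) Field equations and vacua}

A Lovelock Lagrangian is $L=\av{\cal L}$ with ${\cal L}=\sum_{2p<N}a_pR^p\te^{N-2p}$. Put $\EE=\di{\cal L}/\di\te$ and $\EE_R=\di\EE/\di R$. Independent variations of $\te$ and $\om$ give
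\begin{equation}
\de L=\av{\de\te\,\EE+\de\om\,D\te\,\EE_R}+\hbox{an exact form}.
\label{dL}
\end{equation}
With zero torsion the field equation is $\EE=0$.

Let $(\bar\te,\bar\om)$ be a solution of constant curvature $\la$, so that $\bar R=\frac12\la\bar\te^2$. Expand $\EE$ in powers of $F=R-\frac12\la\te^2$:
\begin{equation}
\EE=\sum_{p\ge k}c_p\,\frac{F^p\,\te^{N-2p-1}}{p!\,(N-2p-1)!},\qquad c_k\ne0,\qquad k\ge1 .
\label{E}
\end{equation}
This defines the multiplicity $k$. We write $m=N-2k-1$. Einstein's theory has $k=1$ and $c_1=1/8\pi G$.

The deviations from the vacuum are $\phi=\te-\bar\te$ and $\De=\om-\bar\om$. Thus $D=\bar D+\De\cdot$, and zero torsion determines $\De$ uniquely by
\begin{equation}
\De\cdot\te=-\bar D\phi .
\label{torsion}
\end{equation}
A Killing vector of the vacuum is represented by $\xi=\iota_\xi\bar\te$ and a bivector $\La$ with
\begin{equation}
\bar D\xi=\La\cdot\bar\te,\qquad \bar D\La=-\la\,\xi\bar\te .
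\label{killing}
\end{equation}

\sub{(iii) The Regge-Teitelboim equation}

Combine the flow of the Killing vector with the Lorentz rotation that keeps $\bar\te$ fixed. The fields then vary by $\de\te=D\hat\xi+\cdots$ and $\de\om=D\hat\La+\cdots$, where
\[
\hat\xi=\xi+\iota_\xi\phi,\qquad \hat\La=\La+\iota_\xi\De ,
\]
and the dots contain no derivatives of $\hat\xi$ or $\hat\La$. By (\ref{dL}) the generator of \cite{JS,KL} is $W=\langle\hat\xi\EE+\hat\La\,D\te\,\EE_R\rangle$. At zero torsion, the terms of $\de W$ with derivatives of the variations are $\langle(\hat\xi D\de\om+\hat\La D\de\te)\EE_R\rangle$. The Hamiltonian $Q-\int W$ therefore has no boundary variation exactly when
\begin{equation}
\de Q=\oint K_\xi,\qquad K_\xi=\av{(\hat\xi\,\de\om+\hat\La\,\de\te)\,\EE_R} .
\label{RT}
\end{equation}
The prescription of \cite{KL} replaces $\EE_R$ by its vacuum value $c_1\bar\te^{N-3}/(N-3)!$, which is zero if $k\ge2$.

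\section{The superpotential and its divergence}

Define
\begin{equation}
\Psi=\xi\De+\La\phi,\qquad \PP=\frac{\EE}{F}=\sum_{p\ge k}c_p\,\frac{F^{p-1}\te^{N-2p-1}}{p!\,(N-2p-1)!},
\end{equation}
so that $U_\xi=\av{\Psi\PP}$. From (\ref{killing}), from $D\te=\bar D\bar\te=0$ and from $R=\bar R+D\De-\frac12\De\cdot\De$ we have
\begin{align*}
D\xi&=\La\cdot\te-\La\cdot\phi+\De\cdot\xi, &
D\De&=F+\la\bar\te\phi+\tfrac12(\De\cdot\De+\la\phi^2),\\
D\La&=-\la\xi\bar\te+\De\cdot\La, &
D\phi&=-\De\cdot\te+\De\cdot\phi .
\end{align*}
In $D\Psi$ the two terms $\pm\la\xi\bar\te\phi$ cancel. Moreover $\BB\La=-\La\cdot\te$ and $\BB\De=\De\cdot\te$. It follows that
\begin{equation}
D\Psi=\xi F-\BB(\La\De)+\RS ,
\label{DPsi}
\end{equation}
where $\RS$ is quadratic in the deviations:
\begin{equation}
\RS=(\De\cdot\xi)\De+\tfrac12\xi(\De\cdot\De+\la\phi^2)+(\De\cdot\La)\phi-(\La\cdot\phi)\De+\La(\De\cdot\phi).
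\label{S}
\end{equation}
The product $\La\De\PP$ has degree $N+1$ in the $v$'s and so is zero. By (\ref{bianchi}), $\BB(\La\De)\PP=\BB(\La\De\PP)=0$. Since also $D\PP=0$, we obtain
\begin{equation}
dU_\xi=\av{\xi\EE}+\av{\RS\PP}.
\label{id}
\end{equation}
This identity is exact and holds off-shell.\footnote{For translations of flat space it is an identity of Sparling's type; see Dubois-Violette and Madore \cite{DM}. We claim no novelty for that case of the identity.} The superpotential is of order $k$ in the deviations, whereas its divergence on-shell is of order $k+1$.

\section{Charges at spatial infinity}

\sub{(i) Boundary conditions}

Let $\la\le0$ and write the vacuum as
\[
d\bar s^2=-\bar f dt^2+dr^2/\bar f+r^2d\Omega_n^2,\qquad \bar f=1-\la r^2 .
\]
Put $\ell=r/\sqrt{\bar f}$, so that $|\la|\le\ell^{-2}$. In this section $X=O(r^w)$ means that the components of $\bar\nabla^jX$ in the static orthonormal frame are bounded by multiples of $r^w\ell^{-j}$ for all $j$, locally uniformly in $t$. A Killing vector has $\xi=O(r^\nu)$ and $\La=O(r^\nu/\ell)$, with $\nu=0$ for translations of flat space and $\nu=1$ otherwise.

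We assume that $\EE=0$ at large $r$, and that $\phi$ and its variations are $O(r^{-\tau})$ with
\begin{equation}
\tau>\frac{N-2k-1+\nu}{k+1}\quad(\la=0),\qquad\quad \tau>\frac{N-1}{k+1}\quad(\la<0).
\label{fall}
\end{equation}
Then $\De=O(r^{-\tau}\ell^{-1})$ and $F=O(r^{-\tau}\ell^{-2})$.

Call an $(N-1)$-form {\it negligible} if it is $O(r^{\nu-(k+1)\tau}\ell^{-2k})$. Its integral over a shell $r_0/2\le r\le r_0$ at constant $t$ is bounded by a multiple of $\rho(r_0)$, where
\[
\rho(r)=r^{\,n+\nu-(k+1)\tau}\,\ell^{1-2k}.
\]
Condition (\ref{fall}) says that $\rho$ decays like a negative power of $r$. By (\ref{S}), $\av{\RS\PP}$ and its variation are negligible.

We shall use a cut-off $\chi(r/r_0)$ equal to $0$ near the inner sphere of the shell and to $1$ near the outer one. Multiplication by $\chi$ preserves all the estimates, uniformly in $r_0$.

\sub{(ii) Finiteness, conservation and gauge invariance}

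Integrate (\ref{id}) over successive shells. The contributions are bounded by a geometric series, so
\begin{equation}
Q_\xi=\lim_{r\to\infty}\oint U_\xi
\label{Q}
\end{equation}
exists. Next integrate (\ref{id}) over a cylinder of constant $r$ between two times. The result is bounded by a multiple of $\rho\sqrt{\bar f}/\ell$. This tends to zero if $\la=0$, and also if $\la<0$ and $\tau>N/(k+1)$.

Consider now a gauge variation $\de\te=D(\iota_\zeta\te)+\alpha\cdot\te$ with $\zeta=O(\ell r^{-\tau})$ and $\alpha=O(r^{-\tau})$. Replace $\zeta,\alpha$ by $\chi\zeta,\chi\alpha$. This is still a gauge variation of a solution, so $\de\EE=0$ and $d\,\de U_\xi$ is negligible. It vanishes on the inner sphere and is unchanged on the outer one. Stokes' theorem gives $\oint_{r_0}\de U_\xi=O(\rho(r_0))$, that is $\de Q_\xi=0$.

\sub{(iii) Integration of the Regge-Teitelboim equation}

Take any $\de\te=O(r^{-\tau})$, not necessarily a solution of the linearized equations, with $\de\om$ given by (\ref{torsion}). Put $K_0=\av{\de\Psi\,\EE_R}$. Each term of $K_\xi-K_0$ has one more factor $\phi$ or $\De$, and $\oint(K_\xi-K_0)=O(\rho)$.

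The variation of (\ref{DPsi}) is
\[
D\de\Psi=\xi\,\de F-\BB(\La\,\de\om)+O(r^{\nu-2\tau}\ell^{-2}),
\]
where the last term includes the variations of $D$ and $\BB$. The $\BB$ term drops out on multiplication by $\EE_R$, as it did in Section 3. Thus $dK_0$ equals $\av{\xi\,\de F\,\EE_R}$ up to a negligible form. So does $\de\av{\xi\EE}$, because varying the explicit $\te$'s in (\ref{E}) leaves at least $k$ factors $F$. By (\ref{id}), $d(\de U_\xi-K_0)$ is negligible.

Apply this to $\chi\de\te$ and integrate over the shell. We find
\begin{equation}
\oint_{r_0}(\de U_\xi-K_\xi)=O(\rho(r_0))\longrightarrow0 .
\label{integr}
\end{equation}
We have proved the following.

\medskip\noindent{\it Under the conditions (\ref{fall}), for any multiplicity $k$, the charge (\ref{Q}) is finite, is invariant under the gauge variations of (ii), vanishes on the vacuum and satisfies (\ref{RT}). It is independent of $t$ if $\la=0$, or if $\la<0$ and $\tau>N/(k+1)$.}\medskip

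It is therefore the only solution of (\ref{RT}) that vanishes on the vacuum, along any family of solutions containing the vacuum. To leading order $\EE_R=k\PP$. So (\ref{integr}) says that $\oint\av{\Psi\,\de\PP}-(k-1)\oint\av{\de\Psi\,\PP}$ tends to zero. The term containing the variation of the curvature factor, which was taken to be non-integrable in \cite{Ka}, only changes the normalization.

\section{Charges at null infinity}

\sub{(i) Boundary conditions}

Now let $\la=0$ and $N\ge2k+2$, and define
\begin{equation}
s=\frac{N-k-1}{k+1}\ge1,\qquad\hbox{so that}\qquad m-1=(k+1)(s-1).
\label{s}
\end{equation}
The vacuum is $d\bar s^2=-f_0du^2-2\,du\,dr+r^2q$. Here $q$ is a metric of constant curvature $f_0$ on a closed oriented $n$-manifold $\Sigma$. The unit sphere is the usual choice, but a flat torus is also allowed. Let $e^A$ be an orthonormal coframe of $q$, $\varpi$ its connection and $dS$ its volume form.

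We use a null basis $v_+,v_-,v_A$ with $\eta_{+-}=-1$ and $v_+v_-=v_0v_1$, and we abbreviate
\begin{equation}
\fa=du\,v_+,\quad \fb=dr\,v_-,\quad \fc=du\,v_-,\quad \fd=dr\,v_+,\quad \bfe=e^Av_A .
\end{equation}
For a symmetric tensor $X_{AB}$ we write $\bX=X_{AB}e^Bv_A$. All these objects commute. The only nonzero products of two of $\fa,\fb,\fc,\fd$ are $\fa\fb=-\fc\fd$. Expanding $\det(X+t)$ gives
\begin{equation}
\av{v_+v_-\bX^j\bfe^{n-j}}=j!\,(n-j)!\,\si_j(X)\,dS .
\label{sigma}
\end{equation}
The vacuum has $\bar\te=\fa+\fb+\frac12f_0\fc+r\bfe$ and
\begin{equation}
\bar Dv_-=\bfe,\qquad \bar Dv_+=-\tfrac12f_0\bfe,\qquad
\bar Dv_A=\varpi^B{}_Av_B+e^A(v_+-\tfrac12f_0v_-).
\label{Dv}
\end{equation}

Derivatives along $u$ do not improve the fall-off. To keep the power counting simple we measure components in a boosted frame. That is, we assign the orders
\begin{equation}
du,\ v_-\sim r^{-1/2},\qquad dr,\ v_+\sim r^{1/2},\qquad e^A\sim r^{-1},\qquad v_A\sim1 .
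\end{equation}
From here on $X=O(r^w)$ means that each monomial of $X$, with its coefficient, is at most of order $r^w$. The bounds on the coefficients must be locally uniform in $u$ and must survive any number of derivatives $\di_u$, $r\di_r$ and $\di_A$. Lorentz contractions and the bracket respect these orders. By (\ref{Dv}), $\bar D$ lowers the order by at least $r^{-1/2}$.

Our boundary conditions are that, for some $0<\ep\le\frac12$ and some symmetric $C_{AB}(u,x)$,
\begin{equation}
\phi=r^{1-s}\bC+O(r^{-s-\ep}),\qquad \EE=O(r^{-n-1-\ep}).
\label{bc}
\end{equation}
The second holds in particular in vacuum. The first holds for all metrics of the Bondi form
\[
ds^2=-f\,du^2-2e^\beta du\,dr+r^2h_{AB}(e^A+{\cal V}^Adu)(e^B+{\cal V}^Bdu)
\]
in which the functions $h_{AB}-\de_{AB}-2C_{AB}r^{-s}$, $\beta$, $(f-f_0)/r$ and $r^{1/2}{\cal V}^A$ are $O(r^{-s-\ep})$. One takes $\te^+=du$, $\te^-=e^\beta dr+\frac12f\,du$ and the symmetric square root of $h$.

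The Killing vector is a translation, $\bar D\xi=0$ and $\La=0$. By (\ref{Dv}) its components depend only on $x$, so $\xi=T(x)v_++O(1)$. The mass corresponds to $\di_u$, for which $T=1$. On the sphere the linear momenta correspond to the first spherical harmonics.

\sub{(ii) The curvature and the field equations}

Let $\simeq$ denote equality up to terms smaller by $r^{-\ep}$ than the order of those displayed. The symmetry of $X$ gives
\[
\bar D\bX\simeq du\,\dot\bX,\qquad (v_-\bX)\cdot\te\simeq-du\,\bX,\qquad (v_+\bX)\cdot\te\simeq-dr\,\bX .
\]
In the boosted frame $\te$ tends to the identity, so solving (\ref{torsion}) preserves orders. Hence
\begin{equation}
\De\simeq r^{1-s}v_-\bN+(1-s)r^{-s}v_+\bC=O(r^{-s-1/2}).
\label{De}
\end{equation}
The term $\De\cdot\De$ is too small to contribute to the leading curvature. With (\ref{Dv}),
\begin{equation}
R\simeq\bar D\De\simeq r^{1-s}\Big[\bfe\bN+\fc\ddot\bC+\frac{1-s}{r}(\fa+\fb)\bN+\frac{s(s-1)}{r^2}\,\fd\bC\Big]=O(r^{-s-1}).
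\label{R}
\end{equation}

Only the term $p=k$ of (\ref{E}) matters at leading order, and $\te\simeq\fa+\fb+r\bfe$. The leading part of $R^k\te^m$ is of order $r^{s-n-1}$, so by (\ref{bc}) it vanishes. Using (\ref{s}), its coefficients are, up to powers of $r$,
\begin{equation}
\begin{aligned}
\fa,\ \fb&:\quad s\,\bN^k\bfe^{n-k},\\
\fc&:\quad \di_u(\bN^k)\,\bfe^{n-k},\\
\fd&:\quad ks(s-1)\,\bC\bN^{k-1}\bfe^{n-k},\\
\fa\fb&:\quad -(k-1)s(s-1)\big(\bN^k+k\,\bC\ddot\bC\bN^{k-2}\big)\bfe^{n-k-1}.
\end{aligned}
\label{lead}
\end{equation}
The first line and (\ref{sigma}) give
\begin{equation}
\si_k(\dot C)=0 .
\label{constraint}
\end{equation}
If $N=2k+2$ then $s=1$, and this is the only condition at leading order. It leaves $N(N-3)/2$ functions in the news, as many as in Einstein's theory.

\sub{(iii) The Bondi mass and its loss}

From (\ref{De}), $\De\cdot\xi\simeq Tr^{1-s}\bN$. The two terms that remain in (\ref{S}) are then
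\begin{align*}
(\De\cdot\xi)\De&\simeq-Tr^{2-2s}v_-\bN^2-T(1-s)r^{1-2s}v_+\bN\bC,\\
\tfrac12\xi(\De\cdot\De)&\simeq T(1-s)r^{1-2s}v_+\bN\bC ,
\end{align*}
and their sum is
\begin{equation}
\RS\simeq-Tr^{2-2s}v_-\bN^2 .
\label{Snull}
\end{equation}
In $\av{\RS\PP}$ we thus need only the terms of $\PP\simeq c_kR^{k-1}\te^m/k!\,m!$ that contain $v_+$ but not $v_-$. Since $m+(k-1)(1-s)=2s-1$, they are
\[
\frac{c_k\,r^{2s-2}}{k!\,m!}\Big[(2s-1)\,\fa\bN^{k-1}+\frac{(k-1)s(s-1)}{r}\,\fd\bC\bN^{k-2}\Big]\bfe^{n-k-1}.
\]
Introduce
\begin{equation}
\Pi^{AB}=\frac{\di\si_{k+1}(\dot C)}{\di\dot C_{AB}},\qquad \gamma=c_k\frac{(n-k-1)!}{m!}.
\end{equation}
Differentiating (\ref{sigma}) gives $\langle v_+v_-\bX\bN^k\bfe^{n-k-1}\rangle=k!\,(n-k-1)!\,\Pi^{AB}X_{AB}\,dS$. Therefore
\begin{equation}
\av{\RS\PP}=\gamma T\,\Pi^{AB}\Big[(2s-1)\dot C_{AB}\,du+(k-1)s(s-1)C_{AB}\frac{dr}{r}\Big]dS+O(r^{-n-1/2-\ep}).
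\label{SP}
\end{equation}
This formula is local and does not use the field equations.

By (\ref{bc}), $\av{\xi\EE}$ is no larger than the remainder in (\ref{SP}). Both $du\,dS$ and $r^{-1}dr\,dS$ are of order $r^{-n-1/2}$. So (\ref{id}) gives, for $Q(u,r)=\oint U_\xi$,
\begin{align}
\di_uQ&=\gamma(2s-1)\oint T\,\Pi^{AB}\dot C_{AB}\,dS+O(r^{-\ep}),\label{Qu}\\
r\di_rQ&={\cal A}+O(r^{-\ep}),\qquad {\cal A}=\gamma(k-1)s(s-1)\oint T\,\Pi^{AB}C_{AB}\,dS .\label{Qr}
\end{align}
Equation (\ref{Qr}) shows that the limit
\begin{equation}
M_\xi(u)=\lim_{r\to\infty}\big[Q(u,r)-{\cal A}\ln r\big]
\label{M}
\end{equation}
exists. Equation (\ref{Qu}) shows that $Q(u_2,r)-Q(u_1,r)$ has a finite limit. Hence ${\cal A}$ does not depend on $u$, and that limit is $M_\xi(u_2)-M_\xi(u_1)$. Finally $\Pi^{AB}\dot C_{AB}=(k+1)\si_{k+1}$ and $(2s-1)(k+1)=2N-3k-3$. We have proved the following.

\medskip\noindent{\it Under the conditions (\ref{bc}) the news satisfies (\ref{constraint}), the energy-momentum (\ref{M}) is finite, and}
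\begin{equation}
\frac{dM_\xi}{du}=c_k\,\frac{(2N-3k-3)\,(N-k-3)!}{(N-2k-1)!}\oint T\,\si_{k+1}(\dot C)\,dS .
\label{loss}
\end{equation}
{\it The constant ${\cal A}$ is zero if $k=1$, or if $N=2k+2$, or if the news vanishes on some cut. In these cases $M_\xi=\lim\oint U_\xi$, with no subtraction.}\medskip

The value of $M_\xi$ does not change if the frame is rotated by $\exp\alpha$ with $\alpha=O(r^{-s-\ep})$. Indeed, the frame rotated by $\exp(\chi\alpha)$ satisfies (\ref{bc}) with the same $C$, uniformly in $r_0$. Integrating (\ref{Qr}) across the shell, both the rotated and the original charge at $r_0$ equal $Q(u,r_0/2)+{\cal A}\ln2+O(r_0^{-\ep})$.

\sub{(iv) The Regge-Teitelboim equation with radiation}

Let $\de\te\simeq r^{1-s}\de\bC$, and let $\PP_R$, $\PP_\te$ be the partial derivatives of $\PP$. Then
\[
\de U_\xi=\av{\xi\,\de\om\,\PP+\xi\De\,D\de\om\,\PP_R+\xi\De\,\de\te\,\PP_\te}.
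\]
Integrate the middle term by parts, using $D(\xi\De)=\xi R+\RS$ and $\PP+R\PP_R=\EE_R$:
\[
\oint\de U_\xi=\oint\av{\xi\,\de\om\,\EE_R}+\oint\av{\RS\,\de\om\,\PP_R+\xi\De\,\de\te\,\PP_\te}.
\]
The leading parts of $\phi$ and $\De$ contain no $du$. Hence $\iota_\xi\phi=O(r^{1/2-s-\ep})$ and $\iota_\xi\De=O(r^{-s-\ep})$, and the first integral on the right is $\oint K_\xi+O(r^{-\ep})$. By (\ref{De}), (\ref{R}) and (\ref{Snull}), the two terms of the second integrand tend to $(k-1)(1-s)$ and $m$ times $\gamma T\,\Pi^{AB}\de C_{AB}\,dS$. Thus
\begin{equation}
\lim_{r\to\infty}\oint(\de U_\xi-K_\xi)=\gamma(2s-1)\oint T\,\Pi^{AB}\de C_{AB}\,dS .
\label{WZ}
\end{equation}
Equation (\ref{RT}) therefore holds in the limit whenever $C$ is kept fixed on the cut, or the news vanishes there. In general the correction becomes the flux when $\de C$ is replaced by $\dot C$. This is the relation between charge and flux introduced by Wald and Zoupas \cite{WZ}.

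\sub{(v) The sign of the flux}

We recall a classical fact, which goes back to Newton. For a symmetric matrix $X$, the polynomial $p(t)=\si_{k+1}(X+t)$ is a multiple of a derivative of $\det(X+t)$, so its roots are real. Away from the roots $(p'/p)'<0$. Also $p'(0)$ and $p''(0)$ are positive multiples of $\si_k(X)$ and $\si_{k-1}(X)$. Consequently
\begin{equation}
\si_k=0,\quad \si_{k+1}\ne0\qquad\Longrightarrow\qquad \si_{k-1}\,\si_{k+1}<0 .
\label{newton}
\end{equation}
With (\ref{constraint}) and (\ref{loss}) this shows that {\it the mass cannot increase while $c_k\si_{k-1}(\dot C)\ge0$ on the cut}. For $k=1$ the condition is simply $c_1>0$.

For $k\ge2$ it is a real restriction. If $X$ has distinct eigenvalues, $p$ has $k+1$ simple roots, and it takes alternating signs at its $k$ critical points. At those points $\si_k(X+t)=0$. Both signs of the flux are thus compatible with (\ref{constraint}).

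\section{Some examples}

\sub{(i) Static black holes}

Lovelock black holes have $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega_n^2$ with $f=\bar f-r^2\psi$. Near a vacuum of multiplicity $k$ one has $\psi\sim\psi_0r^{-(N-1)/k}$ \cite{CTZ,AMMO}. Thus $\tau=(N-1)/k$ if $\la<0$, and $\tau=m/k$ if $\la=0$. All the conditions of Section 4 hold for $\xi=\di_t$, provided $m>0$ in the flat case.

On a sphere, $\phi=0$, $F=\frac12\psi\te^2$ and $\De=r^{-1}(\sqrt{\bar f}-\sqrt f)\,v_1\te$. With $\xi=\sqrt{\bar f}\,v_0$ we get $\Psi\sim\frac12r\psi\,v_0v_1\te$ and
\begin{equation}
Q_{\di_t}=c_k\,\frac{n!}{2^k\,k!\,m!}\,S_n\,\psi_0^{\,k},
\end{equation}
where $S_n$ is the area of the unit sphere. For Schwarzschild's metric $\psi_0=2GM$ and $Q=M$. The Chern-Simons case $m=0$, $\la<0$ is included.

\sub{(ii) Einstein-Gauss-Bonnet gravity at null infinity}

Take the flat vacuum of any Lovelock theory that contains the Einstein term. Then $k=1$, the news is traceless, and $2\si_2=-\dot C_{AB}\dot C^{AB}$. In every dimension, even or odd,
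\begin{equation}
\frac{dM_\xi}{du}=-\frac1{8\pi G}\oint T\,\dot C_{AB}\dot C^{AB}\,dS .
\end{equation}
The metric perturbation is $2C$, so this is the formula of Einstein's theory \cite{HI,TKS}. The higher couplings do not enter. This settles the Einstein-Gauss-Bonnet calculation proposed in comment b] of \cite{KL}.

\sub{(iii) Exact radiating solutions in $N=2k+2$ dimensions}

Here $n=2k$, $s=m=1$ and $\EE=c_kR^k\te/k!$. Let $\Sigma$ be a flat torus of volume $V_\Sigma$, and consider
\begin{equation}
ds^2=-2\,du\,dr+\sum_{i=1}^{2k}\big(r+C_i(u)\big)^2dx_i^2 .
\label{exact}
\end{equation}
Then $\te=\fa+\fb+r\bfe+\bC$ with $C$ diagonal. The form $\De=v_-\bN$ solves (\ref{torsion}) exactly and has $\De\cdot\De=0$. Thus $R=\bfe\bN+\fc\ddot\bC$ exactly, and
\[
R^k\te=(\fa+\fb)\,\bfe^k\bN^k+\fc\,(r\bfe+\bC)\,\bfe^{k-1}\di_u(\bN^k).
\]
So (\ref{exact}) is a vacuum solution if and only if
\begin{equation}
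\si_k(\dot C)=0,\qquad \sum_iC_i\,\dot\Pi^{ii}=0 .
\label{ode}
\end{equation}
The superpotential can be evaluated directly. At any $r$ it gives
\begin{equation}
M=\frac{c_k}{k!}\oint\av{v_+v_-\bN^k\bfe^{k-1}(r\bfe+\bC)}=c_k(k-1)!\,V_\Sigma\sum_iC_i\Pi^{ii}.
\end{equation}
By (\ref{ode}), $dM/du=c_k(k+1)(k-1)!\,V_\Sigma\,\si_{k+1}$, in agreement with (\ref{loss}).

It remains to solve (\ref{ode}). Let $\HH$ be the Hessian of $\si_{k+1}$ at $\dot C$. Once $\si_k=0$ initially, (\ref{ode}) says that $\ddot C$ is orthogonal to the two vectors $\nabla\si_k$ and $\HH C$. Start from $C=\dot C=y$, where $\si_k(y)=0\ne\si_{k+1}(y)$. There
\[
y\cdot\nabla\si_k=0,\qquad y\cdot\HH C=k(k+1)\si_{k+1}\ne0,\qquad \sum_i\di_i\si_k=(k+1)\si_{k-1}\ne0,
\]
the last by (\ref{newton}). The two vectors are therefore independent near the initial point. Set $\ddot C$ equal to the projection of an arbitrary smooth vector function of $u$ on their orthogonal complement. This is a regular differential equation, and it has a solution on an interval.

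We obtain {\it exact vacuum solutions with nonzero flux and $2k-2$ arbitrary functions of $u$}. By Section 5(v), for every $k\ge2$ some of them lose mass and others gain it.

\sub{(iv) Spherical cuts}

For $N=2k+2$ and any $\Sigma$, Appendix A constructs a metric satisfying (\ref{bc}) from any smooth $C$ with $\si_k(\dot C)=0$, $\si_{k+1}(\dot C)\ne0$ and $\HH$ invertible. It also gives such metrics on the whole of $S^4$ in six dimensional pure Gauss-Bonnet gravity. These contain an arbitrary positive function of $u$, and for $c_2>0$ their mass strictly decreases. They are asymptotic solutions: the field equations hold through the order that contains the mass.

\section{Some comments}

\noindent a] In flat space the black hole fall-off satisfies (\ref{fall}) for rotations and boosts only if $N>3k+1$. In lower dimensions further conditions are needed for these charges, as the parity conditions of \cite{RT} are for $N=4$. We have not studied them.

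\medskip\noindent b] At null infinity we have treated only translations. Angular momentum, and the transformation of $M_\xi$ under the full asymptotic symmetry group, are left open.

\medskip\noindent c] For $k\ge2$ and $N>2k+2$, the last line of (\ref{lead}) is a differential equation for the news. Formula (\ref{loss}) still holds, but the news is then not freely specifiable. This singles out $N=2k+2$ among degenerate theories.

\medskip\noindent d] For $k\ge2$ our exact radiating solutions have toroidal cuts. We have not shown that the spherical asymptotic solutions can be completed to exact ones.

\appendix
\section{Asymptotic solutions in $N=2k+2$ dimensions}

\sub{(i) The construction}

Let $C(u,x)$ be smooth, with $\si_k(\dot C)=0$ and $\si_{k+1}(\dot C)\ne0$. The matrix $\di\si_k/\di\dot C$ is then invertible. Indeed, its eigenvalues are $\si_{k-1}(y')$, where $y'$ is the list of eigenvalues of $\dot C$ with one omitted. If $\si_{k-1}(y')=0$, then $\si_k(y')=0$ and $\si_{k+1}(y')=\si_{k+1}(\dot C)\ne0$, which contradicts (\ref{newton}). Assume also that $\HH$ is invertible on symmetric tensors.

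We look for a frame
\begin{equation}
\te=\bar\te+\bC+r^{-1}\big(du\,\bV+\bZ+\mu\,\fc\big),\qquad \bV=V^Av_A ,
\end{equation}
where $V^A$, the symmetric tensor $Z$ and $\mu$ depend on $u$ and $x$. It obeys the first condition (\ref{bc}) with $\ep=\frac12$. We must arrange that $\EE=O(r^{-n-3/2})$. All expansions are in integer powers of $r$.

Let $E_{ab}$ be the symmetric divergence-free tensor dual to $\EE$. The statement $\EE=O(r^w)$ means that the functions
\[
r^{-1}E_{++},\quad r^{-1/2}E_{+A},\quad E_{+-},\quad E_{AB},\quad r^{1/2}E_{-A},\quad rE_{--}
\]
are $O(r^w)$. At leading order $E_{++}$, $E_{+-}$, $E_{AB}$, $E_{-A}$ and $E_{--}$ are given by the coefficients of $\fc$, $\fb$, $\fa\fb$, $dr\,v_+v_-$ and $\fd$ in $\EE$. By (\ref{Dv}), the leading terms obey the Bianchi identities
\begin{align}
\di_uE_{-A}+\Big(\di_r+\frac{n+1}r\Big)E_{+A}&=0,\label{B1}\\
\di_uE_{--}+\Big(\di_r+\frac nr\Big)E_{+-}+\frac1rE_{AA}&=0.\label{B2}
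\end{align}
Put $\bG=(\bfe\bN)^{k-1}$. The leading change of $\EE$ caused by $V$, $Z$ or $\mu$ is $c_k/(k-1)!$ times
\begin{equation}
\de R\;R^{k-1}\te\simeq\de R\,\big[\bG(\fa+\fb+r\bfe)+r\fc\,\dot\bG\big].
\label{lin}
\end{equation}

{\it First step.} By (\ref{lead}), $\EE=O(r^{-n-1/2})$. Only $E_{\pm A}$ can occur at that order, because the powers of $r$ are integers. With $V^\flat=V_Ae^A$, equation (\ref{torsion}) gives for the contribution of $V$
\[
\de\om\simeq r^{-2}dr\,v_-\bV+r^{-1}V^\flat v_+v_-,\qquad
\de R\big|_{du=0}\simeq-r^{-2}dr\,\bfe\bV-r^{-1}V^\flat v_+\bfe .
\]
The coefficient of $dr\,v_+v_-$ in (\ref{lin}) is then $\pm r^{-1}V^\flat\bfe\bG$. This is dual to a nonzero multiple of $(\di\si_k/\di\dot C)V$. A unique $V$ thus removes the $r^{-n-1}$ term of $E_{-A}$. By (\ref{B1}) the $r^{-n}$ term of $E_{+A}$ vanishes too. Now $\EE=O(r^{-n-1})$.

{\it Second step.} We show that the $r^{-n-1}$ term of $E_{+-}$ is already zero. Restrict (\ref{id}) to constant $u$, for any locally defined translation, and compare the coefficients of $r^{-1}dr$. By (\ref{SP}) with $s=1$, there is none in $\av{\RS\PP}$. In $\av{\xi\EE}$ it is $\pm Tb\,dS$, where $b$ is the coefficient sought.

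At constant $u$ the leading part of $\De\PP=O(r^{1/2-n})$ contains no $v_+$. So $\av{v_A\De\PP}$ and $\av{v_-\De\PP}$ are $O(r^{-n})$, which is too small to contain a term in $r^{-1}dr$. The term of $U_\xi$ in $r^{-1}dr$ is therefore $r^{-1}dr\,TY$, with an $(n-1)$-form $Y$ independent of $\xi$. The $r$-derivative of a Laurent series has no $1/r$ term. Hence
\[
T\,dY+dT\,Y=\mp Tb\,dS .
\]
The values of $T$ and $dT=-\xi_Ae^A$ at any given point are arbitrary. It follows that $Y=0$ everywhere, and then that $b=0$.

{\it Third step.} Put $\bX=\dot\bZ-\mu\bfe$. The contributions of $Z$ and $\mu$ are
\begin{align*}
\de\om&\simeq r^{-1}v_-\bX-r^{-2}(v_+\bZ+\mu\,du\,v_+v_-),\\
\de R&\simeq r^{-1}(\bfe\bX+\fc\dot\bX)-r^{-2}(\fa+\fb)\bX+2r^{-3}(\fd\bZ-\mu\,\fa\fb),
\end{align*}
and (\ref{lin}) becomes
\begin{equation}
\fc\,\di_u(\bfe\bX\bG)+2r^{-2}\big[\fd\,\bfe\bZ\bG-\fa\fb\,\di_u(\bZ\bG)\big].
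\end{equation}
Up to nonzero constants, $\bZ\bG$ is dual to $\HH Z$, and $\bfe\bZ\bG$ to its trace. Choose $\di_u(\HH Z)$ to cancel the leading term of $E_{AB}$. Choose the initial value of $\HH Z$, a multiple of $q$, to cancel that of $E_{--}$ on one cut. By (\ref{B2}) it then vanishes on all cuts. Finally $\bfe^2\bG$ is proportional to $\si_{k-1}\ne0$, so a quadrature for $\mu$ cancels the leading term of $E_{++}$. The initial value of $\mu$ is free. This gives $\EE=O(r^{-n-3/2})$.

\sub{(ii) An example on $S^4$}

Let $k=2$. Regard $S^4$ as the unit sphere of traceless symmetric $3\times3$ matrices, with $SO(3)$ acting by conjugation. This is Cartan's isoparametric foliation \cite{Ca}, in which
\[
q=d\vartheta^2+4\sum_{j=0}^2\sin^2(\vartheta+j\pi/3)\,\varsigma_j^2,\qquad 0\le\vartheta\le\pi/3 .
\]
The $\varsigma_j$ are the left-invariant forms of $SO(3)$. The function $\cos3\vartheta$ is a multiple of the determinant, so it is smooth. Its Hessian has the eigenvalues
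\[
-9\cos3\vartheta,\qquad -3\sin3\vartheta\,\cot(\vartheta+j\pi/3)\quad(j=0,1,2).
\]
For $0<\vartheta<\pi/3$ the last three are distinct. At the two ends the eigenvalues are $(\mp9,\mp9,0,0)$. There is thus never a triple eigenvalue.

Let $B$ be the traceless part of this Hessian, and $w(u)>0$ any smooth function. Take $C=0$ initially and
\begin{equation}
\dot C=w(u)\big(B+|B|\,q/\sqrt{12}\big).
\end{equation}
This is smooth, since $B$ never vanishes. It has $\si_2=0$ and $\si_1>0$. If $\si_3$ vanished somewhere, (\ref{newton}) with $k=3$ would give $\si_4=0$, and zero would be a triple eigenvalue. Hence $\si_3<0$ everywhere.

All the data in the construction are $SO(3)$ invariant, so it suffices to invert $\HH$ on invariant tensors. Let $y_i$ be the eigenvalues of $\dot C$. On diagonal tensors $\HH$ is the matrix with zero diagonal and entries $\HH_{12}=y_3+y_4$, and so on. Put
\[
p_1=(y_1+y_2)(y_3+y_4),\quad p_2=(y_1+y_3)(y_2+y_4),\quad p_3=(y_1+y_4)(y_2+y_3).
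\]
The determinant of that matrix is $2\sum p_i^2-(\sum p_i)^2$, and $\sum p_i=2\si_2=0$. It vanishes only if all the $p_i$ do. But $p_1-p_2=(y_1-y_4)(y_3-y_2)$, and likewise for the other differences, so this would require a triple eigenvalue. The diagonal block is therefore invertible everywhere.

For $0<\vartheta<\pi/3$ this is enough. The isotropy group ${\mathbb Z}_2\times{\mathbb Z}_2$ acts on the four axes by different characters, so invariant symmetric tensors are diagonal.

On an off-diagonal entry $Z_{12}$, the map $\HH$ is multiplication by $-(y_3+y_4)$. At the two ends the eigenvalues are $(y,y,z,z)$ with $y\ne z$ and $y^2+4yz+z^2=0$. None of $y$, $z$ and $y+z$ is then zero, and $\HH$ is invertible on all symmetric tensors near the ends. The two inverses agree where both apply, so $Z$ is smooth on $S^4$.

The resulting metric satisfies (\ref{bc}), and its mass obeys
\begin{equation}
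\frac{dM}{du}=3c_2\oint\si_3(\dot C)\,dS ,
\end{equation}
which is strictly negative for $c_2>0$.

\end{document}
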